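# A short proof of the recovery-threshold bounds for linear secure distributed matrix multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Makkonen and Hollanti proved that a linear $X$-secure distributed matrix multiplication scheme with MDS mask codes has recovery threshold at least $mn+\max\{m,n\}p+2X-1$. We give a one-paragraph proof from elementary consequences of the definitions. It uses no result on star products of codes and does not need the MDS hypothesis. A second paragraph proves their bound for schemes that tolerate stragglers. Separately, we improve the first bound by $\min\{m,n\}-1$. Over suitable fields, this determines the optimal number of workers for the outer product partition with two colluding workers.

## 1. Setting and results

### The model

We use the model of [1]. Let $\mathbb F=\mathbb F_q$, and let $m,p,n,X$ be positive integers. A *linear scheme* with $N$ workers is a pair of linear maps
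$$F:\mathbb F^{m\times p}\times\mathbb F^X\to\mathbb F^N,\qquad G:\mathbb F^{p\times n}\times\mathbb F^X\to\mathbb F^N .$$

To multiply matrices $A$ and $B$, the user cuts them into $m\times p$ and $p\times n$ arrays of blocks. For each input the user draws $X$ uniformly random blocks, called *masks*, independent of each other and of the inputs. Applying $F$ and $G$ entrywise to the blocks and masks gives *shares* $\widetilde A_i,\widetilde B_i$. Worker $i$ returns $\widetilde A_i\widetilde B_i$.

* A set $K$ of workers *decodes* if there are matrices $\Lambda_i\in\mathbb F^{m\times n}$ such that $AB=\sum_{i\in K}\Lambda_i\otimes\widetilde A_i\widetilde B_i$ for all inputs and masks.
* The scheme is *$X$-secure* if, for every distribution of $(A,B)$, the shares of any set of at most $X$ workers are independent of $(A,B)$.

As in [1, §III-C], every scheme is assumed to be $X$-secure, and the set of all workers is assumed to decode.

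Write $\star$ for the coordinatewise product. Let $C$ be the span of the vectors $u\star v$ with $u\in\operatorname{im}F$ and $v\in\operatorname{im}G$. The *recovery threshold* is $R=N-d+1$, where $d$ is the minimum distance of $C$.

Any $R$ workers decode. Indeed, each matrix entry of the responses forms a word of $C$, and any $R$ coordinates of such a word determine the others linearly. So a lower bound on the size of decoding sets is also a lower bound on $R$.

### Previously known results

The main results of Makkonen and Hollanti [1] are two lower bounds. Their Theorem 3 states that, **if the mask codes $F(0,\mathbb F^X)$ and $G(0,\mathbb F^X)$ are MDS**, then
$$R\ge mn+\max\{m,n\}p+2X-1. \tag{1}$$
This generalizes a bound for degree tables due to D'Oliveira, El Rouayheb, Heinlein and Karpuk [2]. Their Theorems 1 and 2 state that
$$R\ge\min\{N,\ (m+n)p+2X-1\}. \tag{2}$$

The proof of (1) in [1] has four steps.

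1. Determine the dimensions of the encoding codes, using an entropy argument.
2. Reduce to codes of full support.
3. Split $C$ into four star products and show that three lie in the kernel of the decoder.
4. Bound that kernel by the inequality $\dim(U\star V)\ge\min\{N,\dim U+\dim V-1\}$, which holds for full-support codes when one of them is MDS [3, 4].

The proof of (2) combines step 1 with Randriambololona's product Singleton bound [3].

I know of no later simplification. In September 2026, D'Oliveira, Gaggero, Jaramillo Gil, López, Martínez-Reyes and Vaghasiya [5] still quote (1) with its MDS hypothesis. Without that hypothesis they prove, for $p=1$,
$$N\ge\max\{mn+m+n,\ \max\{m,n\}+X\}. \tag{3}$$
They also show that the hypothesis is a real restriction. For $p=1$ and $X=2$ it forces $q\ge N-1$, whereas schemes exist whenever $q>\max\{m,n\}$.

### What is new

The main contribution is the proof of the following theorem. It uses none of the four steps above.

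**Theorem A.** *Every decoding set has at least $mn+\max\{m,n\}p+2X-1$ workers. In particular, (1) holds without the MDS hypothesis.*

The same preliminaries give the straggler bound.

**Theorem B.** *If $\rho<N$ and every set of $\rho$ workers decodes, then $\rho\ge(m+n)p+2X-1$. In particular, (2) holds.*

A further argument sharpens both (1) and (3).

**Theorem C.** *Every decoding set has at least $mn+\max\{m,n\}p+\min\{m,n\}+2X-2$ workers.*

Sections 2 and 3 contain the complete proof of Theorem A. No cited result is used in the proofs of Theorems A, B and C.

## 2. What the definitions say

Call $u\in\mathbb F^N$ an *encoding* of $a\in\mathbb F^{m\times p}$ if $u=F(a,r)$ for some $r$. Define encodings $v$ of $b\in\mathbb F^{p\times n}$ in the same way, using $G$.

**(D)** *If $K$ decodes, then $ab=\sum_{i\in K}u_iv_i\Lambda_i$ for all encodings $u$ of $a$ and $v$ of $b$.*

This is the decoding identity for inputs and masks whose blocks vanish outside their top-left entries.

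**(S)** *Given at most $X$ workers, every $a$ and every $b$ has an encoding that vanishes on them.*

Take $(A,B)$ uniform. The event that all shares of these workers vanish has positive probability, since it occurs when the inputs and masks are zero. It is independent of $(A,B)$, so it occurs for every input with suitable masks. Now read off the top-left entries.

**(S′)** *Given fewer than $mp+X$ workers, some $a\ne0$ has an encoding that vanishes on them. The same holds for $b$, with $np+X$ in place of $mp+X$.*

Split these workers into sets $L,L'$ with $|L|\le X$ and $|L'|<mp$. By (S), encode a basis of $\mathbb F^{m\times p}$ by $mp$ vectors vanishing on $L$. Some nontrivial linear combination of these vectors also vanishes on $L'$.

## 3. Proof of Theorem A

Suppose that $K$ decodes and $|K|\le mn+mp+2X-2$. The products $ab$ span $\mathbb F^{m\times n}$, so by (D) there is $I\subseteq K$ such that $(\Lambda_i)_{i\in I}$ is a basis of $\mathbb F^{m\times n}$. Split the remaining workers so that
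$$K=I\sqcup T\sqcup J,\qquad |T|<mp+X,\qquad |J|<X.$$
By (S′), some $a\neq0$ has an encoding $u$ vanishing on $T$. Choose $b$ with $ab\ne0$, and choose $k\in I$ such that $\Lambda_k$ has a nonzero coefficient when $ab$ is written in our basis. By (S), $b$ has an encoding $v$ vanishing on $J\cup\{k\}$. Then (D) gives
$$ab=\sum_{i\in I\setminus\{k\}}u_iv_i\Lambda_i,$$
contradicting the choice of $k$. Hence $|K|\ge mn+mp+2X-1$. Exchanging the roles of $a$ and $b$ gives $|K|\ge mn+np+2X-1$. ∎

**Remarks.** Security lets us choose the last silenced worker $k$ after seeing the product $ab$. This order of choices replaces both the star-product inequality and the MDS hypothesis. The proof also works with any number of masks.

Making terms of a bilinear algorithm vanish by a choice of inputs is the classical substitution method [6]. Facts (S) and (S′) are standard in linear secret sharing; see [7] for background.

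## 4. Proof of Theorem B

Fix a set $K$ of $\rho+1$ workers, so that $K$ still decodes after any one worker is removed. Let $F_i$ be the $i$th coordinate form of $F$. Choose $S\subseteq K$ such that $(F_i)_{i\in S}$ is a basis of the span of $(F_i)_{i\in K}$.

If an encoding of $a$ vanishes on $S$, then it vanishes on $K$. By (D), $ab=0$ for all $b$, so $a=0$. Thus (S′) gives $|S|\ge mp+X$.

Now let $v$ encode $b$ and vanish on $K\setminus S$. If $u=F(a,r)$ has at most one nonzero coordinate in $S$, then $u\star v$ has at most one nonzero coordinate in $K$. Decoding without that worker gives $ab=0$. Such pairs $(a,r)$ span the domain of $F$, because the forms indexed by $S$ are independent. Hence $ab=0$ for all $a$, so $b=0$. Thus (S′) gives $|K\setminus S|\ge np+X$.

Adding the two inequalities gives $\rho+1\ge(m+n)p+2X$. ∎

The idea of producing products of weight one from a maximal independent set comes from the proof of the product Singleton bound in [3], where the two-code case is credited to Kashyap. Here no basis exchange, full-support reduction or case distinction is needed.

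## 5. Proof of Theorem C

By symmetry, it suffices to show that every decoding set $K$ satisfies
$$|K|\ge mn+mp+n+2X-2.$$
Step 1 below is the usual shortening of multiplicative secret sharing schemes (cf. [7, Ch. 12]). Step 3 counts the terms that involve masks, as do [1] and [5].

Fact (D) is a bilinear identity, and (S) asserts that certain linear maps are surjective. Both survive field extension, so we may assume that $\mathbb F$ is infinite.

**Step 1: remove $2X-2$ workers.** By Theorem A we can choose disjoint sets $L,J\subseteq K$ of size $X-1$. Call an encoding $u$ of $a$ *admissible* if it vanishes on $L$. Call an encoding $v$ of $b$ *admissible* if it vanishes on $J$.

Let $K'$ consist of those $i\in K$ for which $u_iv_i\ne0$ for some admissible $u,v$. Then
$$|K'|\le|K|-(2X-2).$$
For admissible encodings, (D) holds with the sum restricted to $K'$. In particular, $K'$ is nonempty.

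**Step 2: normalize.** For $i\in K'$, take an admissible $u$ with $u_i\ne0$. Subtract an encoding of the same matrix that vanishes on $L\cup\{i\}$, which exists by (S). The result is an admissible encoding of $0$ that is nonzero at $i$.

A vector space over an infinite field is not a finite union of proper subspaces. Hence a single admissible encoding of $a=0$ is nonzero throughout $K'$. The same holds for $b=0$.

Restrict all vectors to $K'$. After rescaling the coordinates of $F$ and $G$, and compensating in the $\Lambda_i$, we may assume that both of these encodings equal the all-one vector $\mathbf 1$.

**Step 3: count dimensions.** Fix $k\in K'$. Applying (S) to bases, choose linear maps $f,g$ such that $f(a)$ and $g(b)$ are admissible encodings of $a$ and $b$ that vanish at $k$. For $w\in\mathbb F^{K'}$ put $\delta(w)=\sum_{i\in K'}w_i\Lambda_i$. By (D),
$$\delta\bigl(f(a)\star g(b)\bigr)=ab,\qquad \delta(\mathbf 1)=\delta(f(a))=\delta(g(b))=0. \tag{4}$$

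The first identity shows that $\delta$ maps onto $\mathbb F^{m\times n}$ and that $f,g$ are injective. Looking at coordinate $k$ shows that $\mathbf 1\notin\operatorname{im}f+\operatorname{im}g$. With $W=g^{-1}(\operatorname{im}f)\subseteq\mathbb F^{p\times n}$, rank–nullity gives
$$|K'|\ \ge\ mn+1+\dim(\operatorname{im}f+\operatorname{im}g)\ =\ mn+1+mp+\operatorname{codim}W .$$
It remains to prove that $\operatorname{codim}W\ge n-1$.

**Step 4: use commutativity.** For $b\in W$, define $\hat b\in\mathbb F^{m\times p}$ by $f(\hat b)=g(b)$. By (4),
$$\hat b\,c=\delta\bigl(g(b)\star g(c)\bigr)=\hat c\,b\qquad\text{for all }b,c\in W. \tag{5}$$

Suppose that $\operatorname{codim}W\le n-2$. The matrices supported on the first row form a space of dimension $n$, so $W$ contains a nonzero such matrix $b$. Since $g$ is injective, $\hat b$ has a nonzero row $x$. By (5), for every $c\in W$ the vector $xc$ lies in the row space of $b$, which has dimension one.

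But $c\mapsto xc$ maps $\mathbb F^{p\times n}$ onto $\mathbb F^n$. It therefore maps $W$ onto a space of dimension at least $n-(n-2)=2$, a contradiction. ∎

### A consequence for two colluding workers

For $p=1$ and $X=2$, the projective-line construction of [5] gives a scheme with $mn+m+n+2$ workers whenever $mn+m+n$ divides $q-1$. That paper leaves a gap of two workers between this construction and the bound (3). Theorem C closes the gap.

**Corollary.** *Let $p=1$ and $X=2$. Over every finite field, a linear scheme needs at least $mn+m+n+2$ workers. This is the exact minimum whenever $mn+m+n$ divides $q-1$.*

For $m,n\ge2$ and $X=2$, the CAT$_x$ codes of Hofmeister, Bitar and Wachter-Zeh [8] also use $mn+m+n+2$ workers. They are therefore optimal among all linear schemes.
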